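\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\rest}[2]{#1{\restriction_{#2}}}
\DeclareMathOperator{\Dom}{dom}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rc}{\mathbb{R}_c}
\newcommand{\X}{\{0,1\}^*}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\begin{center}
{\Large\textbf{Exact fixed point theorems on compression rate\\ and their converses}}
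\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent\textbf{Abstract.}
Tadaki proved that if the partition function $Z(T)$ of an optimal computer is computable at a temperature $T\in(0,1)$, then the compression rate of $T$ is $T$. We determine exactly which temperatures arise in this way. The value $Z(T)$ is computable for some optimal computer if and only if $T$ is right-computable and its first $n$ bits have program-size complexity $Tn+O(1)$. The same holds for the free energy. For the energy and the entropy the complexity is $Tn+T\log_2 n+O(1)$. For the specific heat it is $Tn+2T\log_2 n+O(1)$, and left-computable temperatures occur as well. We also show that every nontrivial computable analytic relation among $T,Z(T),Z'(T),\dots$ makes $T$ either computable or a fixed point, and that $d$ distinct temperatures satisfy at most $d$ independent relations. In particular, the analogue of Schanuel's conjecture holds for $Z$ and its derivatives over the field of computable real numbers.
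\end{quotation}

\begin{quotation}
\noindent\textit{Key words\/}: algorithmic information theory, Chaitin's $\Omega$, compression rate, fixed point theorem, specific heat, algebraic independence
\end{quotation}

\section{Introduction}

The program-size complexity $H(\sigma)$ of a binary string $\sigma$ is the least length of a program from which an optimal computer $U$ produces $\sigma$. The randomness of a real number $\alpha$ is measured by the growth of $H(\rest{\alpha}{n})$, where $\rest{\alpha}{n}$ consists of the first $n$ bits of $\alpha$. The limit of $H(\rest{\alpha}{n})/n$, when it exists, is the \textit{compression rate} of $\alpha$. Chaitin's halting probability $\Omega$ has compression rate $1$ \cite{C75}. Tadaki \cite{T02} showed that
\[
  Z(T)=\sum_{p\in\Dom U}2^{-\abs{p}/T}
\]
has compression rate $T$ for every computable $T\in(0,1]$.

Following an observation of Calude and Stay \cite{CS06}, Tadaki \cite{T08} treated $Z(T)$ as a partition function at temperature $T$. He introduced the corresponding free energy $F$, energy $E$, entropy $S$, and specific heat $C$. His main result \cite[Theorem 5.1]{T08} is a fixed point theorem: if $T\in(0,1)$ and $Z(T)$ is computable, then $T$ is right-computable but not left-computable, and
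\begin{equation}\label{old}
  Tn-O(1)\le H(\rest{T}{n})\le Tn+o(n).
\end{equation}
In \cite{T09a} he proved \eqref{old} from the computability of any one of $F(T)$, $E(T)$, and $S(T)$. For $E$ and $S$ his argument gives the stronger lower bound $Tn+T\log_2n-O(1)$. These proofs use the monotonicity of the quantity in $T$, and they do not cover the specific heat. He also showed that $Z(T)$ and $F(T)$ are never both computable \cite{T09a}, and that different optimal computers can give disjoint sets of fixed points \cite{T09b}. The subject is treated at book length in \cite{T19}; our comparisons are with the research papers.

More is known when the temperature is computable. In that case $H(\rest{Z(T)}{n})=Tn+O(1)$ for $T<1$ \cite{T11,T13}. At $T=1$, the halting probabilities of optimal computers are exactly the left-computable random reals in $(0,1)$, by Calude, Hertling, Khoussainov, and Wang \cite{CHKW01} and Ku\v{c}era and Slaman \cite{KS01}. Versions of this representation theorem for computable $T<1$ are given in \cite{T09c,CHS11}. These results do not apply to the temperatures in \eqref{old}, which are never computable.

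In this paper we turn the fixed point theorem into an equivalence, for all five quantities. By Theorem~\ref{main}, a quantity in the left column below is computable for some optimal computer \textit{if and only if} $T$ has the two properties on the right.
\begin{center}
\begin{tabular}{c|c|c}
quantity & $T$ is & $H(\rest{T}{n})$ equals\\ \hline
$Z(T)$, $F(T)$ & right-computable & $Tn+O(1)$\\
$E(T)$, $S(T)$ & right-computable & $Tn+T\log_2n+O(1)$\\
$C(T)$ & right- or left-computable & $Tn+2T\log_2n+O(1)$
\end{tabular}
\end{center}

The necessity of these conditions is a case of a theorem on arbitrary computable analytic relations, which may involve several temperatures (Theorem~\ref{general}). Its proof also shows that, for distinct $T_1,\dots,T_d\in(0,1)$ and every $k$,
\begin{equation}\label{schanuel}
  \operatorname{trdeg}_{\Rc}\Rc\bigl(T_a,Z(T_a),Z'(T_a),\dots,Z^{(k)}(T_a):1\le a\le d\bigr)\ge d(k+1),
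\end{equation}
where $\Rc$ is the field of computable real numbers. Inequalities of this Schanuel type are known for generic functions and for specially constructed ones; see \cite{W05,JKLS17}. To our knowledge, the upper bounds in the table, the fixed point theorem for $C$, the converses, and \eqref{schanuel} are new.

After the preliminaries, Section~\ref{tails} shows that each tail of the series for $Z$ is comparable to its largest term. Section~\ref{indep} combines this with the \L ojasiewicz inequality to prove a transversality theorem, which takes the place of monotonicity. Section~\ref{fpt} contains the fixed point theorems, and Section~\ref{converse} their converses.

\section{Preliminaries}

We write $\log$ for $\log_2$, and code natural numbers and finite tuples as elements of $\X$. For $\alpha\in\R$, the string $\rest{\alpha}{n}$ consists of the first $n$ bits of the base-two expansion of $\alpha-\lfloor\alpha\rfloor$ that has infinitely many zeros. For a tuple of reals the operation is applied to each entry. A real $\alpha$ is \textit{right-computable} if the set of rationals above $\alpha$ is recursively enumerable (r.e.), \textit{left-computable} if $-\alpha$ is right-computable, and \textit{computable} if it is both. Constants in $O(\cdot)$ may depend on the temperatures, functions, and computers under discussion, but not on running indices such as $n$ and $s$.

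\subsection{Algorithmic information theory}

A \textit{computer} is a partial recursive function from $\X$ to $\X$ with prefix-free domain. For a computer $V$, let $H_V(\sigma)=\min\{\abs{p}:V(p)=\sigma\}$. We call $V$ \textit{optimal} if $H_V\le H_{V'}+O(1)$ for every computer $V'$. We fix an arbitrary optimal computer $U$ and put $H=H_U$. Another choice changes $H$ by $O(1)$, so what we prove for $U$ holds for every optimal computer.

We use the standard inequalities $\sum_\sigma2^{-H(\sigma)}\le1$, $H(n)\le2\log(n+1)+O(1)$, and $H(\sigma,\sigma')\le H(\sigma)+H(\sigma')+O(1)$, as well as $H(\Psi(\sigma))\le H(\sigma)+O(1)$ for partial recursive $\Psi$. Given $n$ and a rational within $O(2^{-n})$ of $\alpha$, one can determine $\rest{\alpha}{n}$ with $O(1)$ further bits.

\begin{theorem}[Chaitin \cite{C75}]\label{KC}\hfill
\begin{enumerate}
\item If $r\colon\N\to[0,\infty)$ is computable and $\sum_t r(t)<\infty$, then $H(t)\le-\log r(t)+O(1)$.
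\item If $l_1,l_2,\dots$ is a computable sequence of positive integers with $\sum_i2^{-l_i}\le1$, then there is a computable sequence of distinct strings of lengths $l_1,l_2,\dots$ which form a prefix-free set.\qed
\end{enumerate}
\end{theorem}

\subsection{Thermodynamic quantities}

A \textit{list} is a nonempty multiset $A$ of positive integers with $\sum_{l\in A}2^{-l}\le1$. For $Q\ge0$ and $x\in(0,1)$ put
\[
  W_A(Q,x)=\sum_{l\in A}l^Q2^{-l/x}.
\]
The series converges locally uniformly for complex $x$ with $\operatorname{Re}(1/x)>1$. Hence it is analytic on $(0,1)$, and
\begin{equation}\label{deriv}
  \frac{\partial}{\partial x}W_A(Q,x)=\frac{\ln2}{x^2}\,W_A(Q+1,x).
\end{equation}
With $w_i=W_A(i,x)$, the quantities of \cite{T08} at temperature $x$ are
\begin{equation}\label{five}
\begin{gathered}
  Z_A=w_0,\qquad F_A=-x\log w_0,\qquad E_A=\frac{w_1}{w_0},\\
  S_A=\frac{w_1}{xw_0}+\log w_0,\qquad
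  C_A=\frac{\ln2}{x^2}\left(\frac{w_2}{w_0}-\frac{w_1^2}{w_0^2}\right).
\end{gathered}
\end{equation}
The \textit{order} of a quantity is the largest $i$ such that $w_i$ occurs in it. A computer $V$ used as a subscript stands for the list of the lengths of the strings in $\Dom V$. We omit the subscript $U$.

By \eqref{deriv}, $F_A'=-S_A$, $E_A'=C_A$, and $S_A'=C_A/x$. Give each entry $l$ of $A$ the probability $2^{-l/x}/w_0$. Then $S_A$ is the Shannon entropy of this distribution, and $C_A$ is a positive multiple of the variance of $l$. Thus, if $A$ has two different entries,
\begin{equation}\label{monotone}
  Z_A',\ -F_A',\ E_A',\ S_A'>0\quad\text{on }(0,1).
\end{equation}

\subsection{Analytic functions}

A \textit{box around} $P\in\R^N$ is a product of compact intervals with rational endpoints which has $P$ in its interior.

\begin{definition}
A real function $\Phi$ is \emph{effective at $P$} if there is a box $B$ around $P$ such that $\Phi$ is analytic on a neighborhood of $B$ and $\Phi(q)$ is computable uniformly in the rational point $q\in B$. An effective function of no variables is a computable real number.\qed
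\end{definition}

The point $P$ need not be computable. Polynomials over $\Rc$ are effective everywhere. The expressions \eqref{five}, as functions of $(x,w_0,w_1,w_2)$, are effective wherever $x,w_0>0$.

Since $\Phi$ is Lipschitz on $B$, it can be evaluated at an interior point from approximations to that point. Hence compositions of effective functions are effective. Partial derivatives are effective, because a bound on the second derivatives controls the error of a difference quotient. The function produced by the analytic implicit function theorem from one effective equation is also effective: its value at a rational point is the unique zero of a strictly monotone computable function on a fixed interval.

\begin{theorem}[\L ojasiewicz gradient inequality \cite{L65}; see also \cite{BM88}]\label{Loj}
Let $G$ be real analytic near $z^*\in\R^N$, with $G(z^*)=0$. There are $\nu>1$ and $c>0$ such that $\abs{G(z)}\le c\norm{\nabla G(z)}^\nu$ for all $z$ near $z^*$.\qed
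\end{theorem}

\section{Tails of the partition function}\label{tails}

Let $p_1,p_2,\dots$ be a recursive enumeration of $\Dom U$ without repetition. Put
\[
  W_s(Q,x)=\sum_{i=1}^s\abs{p_i}^Q2^{-\abs{p_i}/x},\qquad
  L_s=\min_{i>s}\abs{p_i}.
\]
The positive integers $L_s$ are nondecreasing and tend to infinity. The following estimate is the basic tool of this paper.

\begin{theorem}\label{tail}
Let $Q\ge0$ and $u\in(0,1)$. There is $c>0$ such that, for all $s$ and all $x\in(0,u]$,
\[
  L_s^Q2^{-L_s/x}\le W(Q,x)-W_s(Q,x)\le c\,L_s^Q2^{-L_s/x}.
\]
\end{theorem}

We first record some known facts; compare \cite[Section 2.2]{T11}. For $m\ge L_0$, let $b(m)$ be the last index $i$ with $\abs{p_i}\le m$. Then $L_{b(m)}>m$, and $b(m)\to\infty$.

\begin{lemma}\label{stage}
We have $L_s\le H(s)+O(1)$, $H(i)\le\abs{p_i}+O(1)$, and $H(m,b(m))\le m+O(1)$.
\end{lemma}

\begin{proof}
From $s$ one computes a string outside $\{U(p_1),\dots,U(p_s)\}$, and its complexity is at least $L_s$. The second inequality is given by the computer $p_i\mapsto i$. The third is given by the computer $p_i0^j1\mapsto(\abs{p_i}+j,i)$.
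\end{proof}

The next proof counts programs in dyadic blocks, a device familiar from algorithmic statistics \cite{VV04}.

\begin{proof}[Proof of Theorem~\ref{tail}]
The left-hand side is a term of the tail. For the upper bound, let $\kappa(t)$ be the number of $i\le t$ with $\abs{p_i}=\abs{p_t}$, and put
\[
  r(t)=\sum_{e\ge0,\ 2^e\mid\kappa(t)}\frac{2^{e-\abs{p_t}}}{(e+1)^2}\qquad(t\ge1).
\]
Among the programs $p_t$ of any one length, at most a fraction $2^{-e}$ satisfy $2^e\mid\kappa(t)$. Hence $\sum_tr(t)\le\sum_e(e+1)^{-2}<\infty$.

Fix $s$, and let $k_j$ be the number of $t>s$ with $\abs{p_t}=L_s+j$. Suppose that $k_j\ge1$, and let $e=\lfloor\log k_j\rfloor$. The values $\kappa(t)$ at these indices are $k_j$ consecutive integers, so one of them is divisible by $2^e$. For that $t$, Lemma~\ref{stage} and Theorem~\ref{KC} (i) give
\[
  L_s\le L_t\le H(t)+O(1)\le L_s+j-e+2\log(e+1)+O(1).
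\]
Fix $v\in(u,1)$. It follows that $ve\le j+O(1)$, and so $k_j=O(2^{j/v})$ uniformly in $s$ and $j$. Since $L_s+j\le L_s(1+j)$, the tail is at most
\[
  L_s^Q2^{-L_s/x}\sum_{j\ge0}k_j(1+j)^Q2^{-j/u}.
\]
The last sum is bounded independently of $s$, because $1/v<1/u$.
\end{proof}

The logarithmic terms in our results come from the following change of scale.

\begin{lemma}\label{scale}
Let $T\in(0,1)$, $Q\ge0$, and $\mu(n)=T(n+Q\log n)$. The following hold for large $n$.
\begin{enumerate}
\item For $l\ge1$, we have $l^Q2^{-l/T}=O(2^{-n})$ if and only if $l\ge\mu(n)-O(1)$.
\item Given $m=\lceil\mu(n)\rceil$ and a rational $x=T+O(2^{-n})$, one can determine $n$ with $O(1)$ further bits, provided that $Q$ is computable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first condition says that $l\ge T(n+Q\log l)-O(1)$. This gives $\log l\ge\log n-O(1)$, and substituting back gives the second condition. Conversely, $l^Q2^{-l/T}$ decreases for large $l$, and at $l=\mu(n)-c$ it equals $(l/n)^Q2^{c/T-n}$.

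(ii) We have $n=m/T-Q\log m+O(1)=m/x-Q\log m+O(1)$.
\end{proof}

\section{Independence of the thermodynamic quantities}\label{indep}

The following notation is used in this section and the next. Let $\bT=(T_1,\dots,T_d)$ consist of distinct reals in $(0,1)$. Let $(a_j,Q_j)$, for $d<j\le N$, be distinct pairs in which $a_j\in\{1,\dots,d\}$ and $Q_j\ge0$ is computable. We number them so that $(T_{a_j},Q_j)$ increases lexicographically with $j$. Put
\[
  J(\bx)=\bigl(x_1,\dots,x_d,\,W(Q_{d+1},x_{a_{d+1}}),\dots,W(Q_N,x_{a_N})\bigr),\qquad P=J(\bT).
\]
The coordinates of $\R^N$ are $y_1,\dots,y_N$, and $\partial_j=\partial/\partial y_j$.

\begin{theorem}[transversality]\label{trans}\hfill
\begin{enumerate}
\item Let $\Phi_1,\dots,\Phi_r$ be effective at $P$. Suppose that their values at $P$ are computable and their gradients at $P$ are linearly independent. Then the gradients of $\Phi_1\circ J,\dots,\Phi_r\circ J$ at $\bT$ are linearly independent. In particular, $r\le d$.
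\item At least $N-d$ of the coordinates of $P$ are algebraically independent over $\Rc$.
\end{enumerate}
\end{theorem}

The theorem follows from three lemmas. The first puts the relations satisfied by $P$ in triangular form. Let $D$ be the set of indices $j$ such that $P_j=g_j(P_1,\dots,P_{j-1})$ for some $g_j$ effective at $(P_1,\dots,P_{j-1})$. For each $j\in D$ fix such a $g_j$, and put
\[
  R_j(y)=y_j-g_j(y_1,\dots,y_{j-1}).
\]
Near $P$, the common zeros of the $R_j$ form an analytic manifold $\cM$. It is a graph over an open set in the coordinates $y_j$ with $j\notin D$.

\begin{lemma}\label{triangular}
If $\Phi$ is effective at $P$ and $\Phi(P)=0$, then $\Phi$ vanishes on $\cM$ near $P$. Consequently, $\nabla\Phi(P)$ is a linear combination of the $\nabla R_j(P)$, $j\in D$.
\end{lemma}

\begin{proof}
We prove this for an arbitrary point $P\in\R^N$ by induction on $N$, the case $N=0$ being trivial. Write $P=(P',P_N)$, and let $\cM'$ be the manifold belonging to $P'$. If $N\in D$, apply the induction hypothesis to $\Phi(y',g_N(y'))$.

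Suppose that $N\notin D$, so that $\cM=\cM'\times\R$ near $P$. Let $B'\times I$ be a box witnessing that $\Phi$ is effective. Then $\Phi(P',\cdot)$ vanishes identically on $I$. Otherwise $\partial_N^e\Phi(P)=0\ne\partial_N^{e+1}\Phi(P)$ for some $e\ge0$, and the implicit function theorem applied to $\partial_N^e\Phi$ would give $N\in D$. So, for each rational $q\in I$, the induction hypothesis shows that $\Phi(\cdot,q)$ vanishes on $\cM'$ near $P'$. By analyticity it vanishes on a connected neighborhood of $P'$ in $\cM'$ which does not depend on $q$. Continuity extends this to every real $q\in I$.
\end{proof}

Let $J_s$ be obtained from $J$ by replacing $W$ with $W_s$. For $j>d$ put
\[
  \rho_{j,s}(\bx)=L_s^{Q_j}2^{-L_s/x_{a_j}}.
\]
We only use boxes around $\bT$ whose sides are disjoint subintervals of $(0,1)$. By our numbering, uniformly on such a box,
\begin{equation}\label{dominate}
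  \rho_{i,s}=o(\rho_{j,s})\quad\text{as }s\to\infty\qquad(d<i<j).
\end{equation}

\begin{lemma}\label{approx}
Let $j>d$. Suppose that $\Phi$ is effective at $P$, depends only on $y_1,\dots,y_j$, and has $\partial_j\Phi(P)>0$. Put $f=\Phi\circ J$ and $f_s=\Phi\circ J_s$. There are a box $B$ around $\bT$ and constants $s_0,c$ such that, on $B$ and for $s\ge s_0$,
\[
  c^{-1}\rho_{j,s}\le f-f_s\le c\rho_{j,s},\qquad
  \norm{\nabla f-\nabla f_s}\le cL_s\rho_{j,s}.
\]
Moreover, $f_s$ and $\nabla f_s$ are computable at the rational points of $B$, uniformly in the point and in $s\ge s_0$.
\end{lemma}

\begin{proof}
Take a box witnessing that $\Phi$ is effective, on which $\partial_j\Phi>0$. Choose $B$ so that $J(B)$ lies in its interior. The same then holds for $J_s(B)$ when $s$ is large, which gives the last assertion.

The first $d$ coordinates of $J-J_s$ vanish. By Theorem~\ref{tail}, the $i$th coordinate for $i>d$ lies between $\rho_{i,s}$ and $O(\rho_{i,s})$. The mean value theorem and \eqref{dominate} give the bounds on $f-f_s$. By \eqref{deriv} and Theorem~\ref{tail}, the gradient of the $i$th coordinate of $J-J_s$ is $O(L_s\rho_{i,s})$. Since $\nabla\Phi$ is bounded and Lipschitz, the chain rule gives the bound on the gradients.
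\end{proof}

For $j\in D$ put $f_j=R_j\circ J$ and $f_{j,s}=R_j\circ J_s$, so that $f_j(\bT)=0$. If $j\le d$, then $f_{j,s}=f_j$. If $j>d$, then Lemma~\ref{approx} applies.

\begin{lemma}\label{gradients}
The vectors $\nabla f_j(\bT)$, $j\in D$, are linearly independent. In particular, $D$ has at most $d$ elements.
\end{lemma}

\begin{proof}
Otherwise there are $j\in D$ and reals $\xi_i^*$ with $\nabla f_j(\bT)=\sum_i\xi_i^*\nabla f_i(\bT)$, where $i$ runs over the elements of $D$ below $j$. We have $j>d$, because $f_i(\bx)=x_i-g_i(x_1,\dots,x_{i-1})$ for $i\le d$. For $z=(\bx,\xi)$ put
\[
  G(z)=f_j(\bx)-\sum_i\xi_if_i(\bx),\qquad
  G_s(z)=f_{j,s}(\bx)-\sum_i\xi_if_{i,s}(\bx).
\]
Both $G$ and $\nabla G$ vanish at $z^*=(\bT,\xi^*)$. Write $\rho_s=\rho_{j,s}(\bx)$. By Lemma~\ref{approx} and \eqref{dominate}, on a small box $B^*$ around $z^*$ and for large $s$,
\[
  \rho_s=O(\abs{G-G_s}),\qquad\norm{\nabla G-\nabla G_s}=O(L_s\rho_s).
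\]
We may assume that the inequality of Theorem~\ref{Loj} holds on $B^*$. Then
\[
  \rho_s=O\bigl(\abs{G_s}+\norm{\nabla G}^\nu\bigr)
  =O\bigl(\abs{G_s}+\norm{\nabla G_s}^\nu+(L_s\rho_s)^\nu\bigr).
\]
Since $\nu>1$ and $\rho_s\le L_s^{Q_j}2^{-L_s}$, the last term is $o(\rho_s)$ uniformly on $B^*$. Hence there is $s_1$ such that
\begin{equation}\label{certificate}
  \rho_s=O\bigl(\abs{G_s}+\norm{\nabla G_s}^\nu\bigr)\qquad\text{on $B^*$, for all $s\ge s_1$}.
\end{equation}

Given $n$, search for $s\ge s_1$ and a rational $z\in B^*$ with $\abs{G_s(z)}+\norm{\nabla G_s(z)}<2^{-n}$. This condition is r.e. The search succeeds, since $G_s(z^*)$ and $\nabla G_s(z^*)$ tend to $0$. Let $\delta>0$ be a lower bound for $x_{a_j}$ on $B^*$. By \eqref{certificate}, the stage $s$ found satisfies $2^{-L_s/\delta}=O(2^{-n})$. As $s$ is computed from $n$, Lemma~\ref{stage} gives
\[
  \delta n-O(1)\le L_s\le H(s)+O(1)\le2\log(n+1)+O(1).
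\]
This is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trans}]
(i) Each $\Phi_i-\Phi_i(P)$ is effective. By Lemma~\ref{triangular}, $\nabla\Phi_i(P)$ lies in the span of the $\nabla R_j(P)$. Multiplication by the Jacobian matrix of $J$ at $\bT$ sends $\nabla R_j(P)$ to $\nabla f_j(\bT)$, so it is injective on this span by Lemma~\ref{gradients}. It sends $\nabla\Phi_i(P)$ to $\nabla(\Phi_i\circ J)(\bT)$.

(ii) Suppose that a polynomial over $\Rc$ in the variables $y_j$, $j\notin D$, vanishes at $P$. By Lemma~\ref{triangular} it vanishes on an open set in these variables, so it is zero. There are at least $N-d$ such variables by Lemma~\ref{gradients}.
\end{proof}

\begin{corollary}\label{one}\hfill
\begin{enumerate}
\item The inequality \eqref{schanuel} holds. If $T_1,\dots,T_d$ are computable, it is an equality, and all the numbers $Z^{(i)}(T_a)$ are algebraically independent over $\Rc$.
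\item For every $T\in(0,1)$, at most one of $T$, $Z(T)$, $F(T)$, $E(T)$, $S(T)$, $C(T)$ is computable.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By \eqref{deriv}, the numbers $Z(T),\dots,Z^{(k)}(T)$ generate the same field over $\Rc(T)$ as $W(0,T),\dots,W(k,T)$. Apply Theorem~\ref{trans} (ii).

(ii) By Theorem~\ref{trans} (i) with $d=1$, it suffices to check that no two of $x$ and the expressions \eqref{five} have proportional gradients in $(x,w_0,w_1,w_2)$ at $P$. The position of the last nonzero entry separates all pairs except $Z,F$ and $E,S$. The partial derivative in $x$ vanishes for $Z$ and $E$. It does not vanish for $F$ and $S$, since $0<w_0<1$ and $w_1>0$.
\end{proof}

\section{Fixed point theorems on compression rate}\label{fpt}

\begin{definition}
For computable $Q\ge0$, let $\cR(Q)$ be the set of right-computable $T\in(0,1)$ with
\[
  H(\rest{T}{n})=Tn+QT\log n+O(1).
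\]
Let $\cL(Q)$ be the set of left-computable $T\in(0,1)$ with the same property.\qed
\end{definition}

Every element of these sets equals its own compression rate, and so is not computable. Our main result is the following.

\begin{theorem}[exact fixed point theorem]\label{main}
Let $T\in(0,1)$.
\begin{enumerate}
\item $Z_V(T)$ is computable for some optimal computer $V$ if and only if $T\in\cR(0)$. The same holds for $F_V(T)$.
\item $E_V(T)$ is computable for some optimal computer $V$ if and only if $T\in\cR(1)$. The same holds for $S_V(T)$.
\item $C_V(T)$ is computable for some optimal computer $V$ if and only if $T\in\cR(2)\cup\cL(2)$.
\item For computable $Q\ge0$, $W_V(Q,T)$ is computable for some optimal computer $V$ if and only if $T\in\cR(Q)$.
\end{enumerate}
\end{theorem}

The ``if'' parts are proved in Section~\ref{converse}. The ``only if'' parts follow from the next theorem, in the notation of Section~\ref{indep}. It says that when $d$ temperatures satisfy $d$ independent relations, their joint complexity is set by the hottest temperature whose quantities take part, and by the highest order at that temperature.

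\begin{theorem}\label{general}
Let $\Phi_1,\dots,\Phi_d$ be effective at $P$, with computable values and linearly independent gradients at $P$. Let $j$ be the largest index such that $\partial_j\Phi_i(P)\ne0$ for some $i$.
\begin{enumerate}
\item If $j\le d$, then $T_1,\dots,T_d$ are computable.
\item If $j>d$, then $H(\rest{\bT}{n})=T_{a_j}(n+Q_j\log n)+O(1)$.
\item If $j>d=1$, then $(\Phi_1\circ J)'(T_1)/\partial_j\Phi_1(P)\ne0$. If this ratio is positive, then $T_1\in\cR(Q_j)$. If it is negative, then $T_1\in\cL(Q_j)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{triangular} and~\ref{gradients}, $D$ has exactly $d$ elements, and the $\nabla\Phi_i(P)$ span the same space as the $\nabla R_i(P)$. Hence $j=\max D$.

(i) Here $D=\{1,\dots,d\}$, and $T_i=g_i(T_1,\dots,T_{i-1})$ is computable by induction on $i$.

(ii) Put $\mu(n)=T_{a_j}(n+Q_j\log n)$, $\bff=(f_i)_{i\in D}$, and $\bff_s=(f_{i,s})_{i\in D}$. Choose $B$ and $s_0$ as in Lemma~\ref{approx} for all components at once. The Jacobian matrix of $\bff$ at $\bT$ is invertible by Lemma~\ref{gradients}, and the Jacobian matrices of the $\bff_s$ converge to that of $\bff$ uniformly on $B$. After shrinking $B$ and increasing $s_0$, we therefore have a constant $c_1$ with
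\begin{equation}\label{bilip}
  c_1^{-1}\norm{\bx-\bx'}\le\norm{\bff_s(\bx)-\bff_s(\bx')}\le c_1\norm{\bx-\bx'}
  \qquad(\bx,\bx'\in B,\ s\ge s_0).
\end{equation}
It suffices to consider large $n$.

The lower bound follows the method of \cite{T08,T09a}. Given $\rest{\bT}{n}$, form the point $\bx\in B$ with $x_a=0.(\rest{T_a}{n})+2^{-n}$. Then $T_a<x_a\le T_a+2^{-n}$, so $\abs{f_j(\bx)}<c_22^{-n}$ for a fixed integer $c_2$. Search for $s\ge s_0$ with $\abs{f_{j,s}(\bx)}<c_22^{-n}$. By Lemma~\ref{approx},
\[
  \rho_{j,s}(\bT)\le\rho_{j,s}(\bx)=O(2^{-n}).
\]
Lemmas~\ref{scale} (i) and~\ref{stage} now give
\[
  \mu(n)-O(1)\le L_s\le H(s)+O(1)\le H(\rest{\bT}{n})+O(1).
\]

For the upper bound, let $m=\lceil\mu(n)\rceil$ and $s=b(m)$. Since $L_s>m$, Lemmas~\ref{scale} (i) and~\ref{approx} and \eqref{dominate} give $\norm{\bff_s(\bT)}=O(2^{-n})$. From the pair $(m,s)$ alone, by evaluating $\bff_s$ on a fine grid, we compute a rational $\bx\in B$ with
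\[
  \norm{\bff_s(\bx)}\le\min_B\norm{\bff_s}+2^{-m^2}=O(2^{-n}).
\]
By \eqref{bilip}, $\norm{\bx-\bT}=O(2^{-n})$. With $O(1)$ further bits we determine $n$ by Lemma~\ref{scale} (ii), and then $\rest{\bT}{n}$. Hence, by Lemma~\ref{stage},
\[
  H(\rest{\bT}{n})\le H(m,b(m))+O(1)\le\mu(n)+O(1).
\]

(iii) We have $\nabla\Phi_1(P)=\partial_j\Phi_1(P)\nabla R_j(P)$, so the ratio equals $f_j'(T_1)$, which is nonzero. On $B$ we have $f_{j,s}\le f_j$ for $s\ge s_0$, and $f_{j,s}\to f_j$. Thus the set of rationals $x\in B$ with $f_j(x)>0$ is r.e. For small $B$, this set consists of the rationals of $B$ above $T_1$ if $f_j'(T_1)>0$, and of those below $T_1$ if $f_j'(T_1)<0$. Together with (ii), this proves (iii).
\end{proof}

\begin{proof}[Proof of the ``only if'' parts of Theorem~\ref{main}]
We may take $V=U$. Apply Theorem~\ref{general} (iii), with $\Phi_1$ one of the expressions \eqref{five} or the coordinate corresponding to $W(Q,\cdot)$. Then $Q_j$ is the order of the quantity, or $Q$, respectively. By \eqref{deriv} and \eqref{monotone} the ratio is positive, except possibly for $C$.
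\end{proof}

The sets $\cR(Q)$ and $\cL(Q)$ are all dense in $(0,1)$. Indeed, on a compact subinterval, $W(Q,x)-qx$ has positive derivative for $q=0$ and negative derivative for a large integer $q$. Theorem~\ref{general} (iii) applies wherever its value is rational. In particular, both alternatives in Theorem~\ref{main} (iii) occur.

For a single temperature no condition on gradients is needed.

\begin{corollary}\label{any}
Let $d=1$, and let $T=T_1$ be noncomputable. Suppose that $\Phi(P)=0$ for some $\Phi$ which is effective at $P$ and not identically zero near $P$. Then $T\in\cR(Q_j)\cup\cL(Q_j)$ for some $j$. In particular, if $T$ is noncomputable and $T,Z(T),Z'(T),\dots$ are algebraically dependent over $\Rc$, then $T\in\cR(k)\cup\cL(k)$ for some $k\in\N$.
\end{corollary}

\begin{proof}
By Lemma~\ref{triangular}, $D$ contains some $j$. Apply Theorem~\ref{general} with $\Phi_1=R_j$.
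\end{proof}

The case $d=2$ gives the exact complexity of the quantities at computable temperatures. For $Z$ this is the result of \cite{T11} quoted above.

\begin{corollary}
Let $T\in(0,1)$ be computable, and let $X$ be one of $Z,F,E,S,C$, of order $Q$. Then $H(\rest{X(T)}{n})=Tn+QT\log n+O(1)$.
\end{corollary}

\begin{proof}
Put $T_1=T$ and $T_2=X(T)-\lfloor X(T)\rfloor$. By Corollary~\ref{one} (ii), $T_2$ is not computable, so $T_2\in(0,1)$ and $T_2\ne T_1$. Take the pairs $(1,0),(1,1),(1,2)$, and let $\Phi$ be the expression \eqref{five} for $X$ at the first temperature. Apply Theorem~\ref{general} (ii) to $y_1$ and $\Phi-y_2$, and note that $\rest{T_1}{n}$ is computable from $\rest{T_2}{n}$.
\end{proof}

\begin{remark}\normalfont
There is also a bound with no computability hypothesis. Let $X$ be one of $Z,F,E,S$, of order $Q$. For every $T\in(0,1)$,
\[
  \abs{H(\rest{T}{n})-Tn-QT\log n}\le H(\rest{X(T)}{n})+O(1).
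\]
To see this, let $f=X$, or $f=-F$ if $X=F$. Lemma~\ref{approx} applies to $f$, and \eqref{bilip} holds for the $f_s$ by \eqref{monotone}. From $\rest{X(T)}{n}$ we obtain a rational $\beta$ within $2^{-n}$ of $f(T)$. Run the two searches in the proof of Theorem~\ref{general} (ii) on $f_s-\beta$, with $\rest{X(T)}{n}$ as an additional input. The first gives $\mu(n)\le H(\rest{T}{n})+H(\rest{X(T)}{n})+O(1)$, which for $Z$ is contained in \cite[Remark 5.4]{T08}. The second gives $H(\rest{T}{n})\le\mu(n)+H(\rest{X(T)}{n})+O(1)$. Thus $T$ is a fixed point on compression rate as soon as $X(T)$ has compression rate $0$.\qed
\end{remark}

\section{Converses of the fixed point theorems}\label{converse}

The ``if'' parts of Theorem~\ref{main} follow from the next theorem.

\begin{theorem}\label{represent}
Let $T\in(0,1)$, and let $0\le Q_1<\dots<Q_k=Q$ be computable. Let $A_*$ be a finite list with $\sum_{l\in A_*}2^{-l}<1$. Suppose that $\Phi$ is effective at $(T,W_{A_*}(Q_1,T),\dots,W_{A_*}(Q_k,T))$ and that its partial derivative in the last variable is positive there. Put
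\[
  f_A(x)=\Phi\bigl(x,W_A(Q_1,x),\dots,W_A(Q_k,x)\bigr).
\]
Assume that $T\in\cR(Q)$ and $f_{A_*}'(T)>0$, or that $T\in\cL(Q)$ and $f_{A_*}'(T)<0$. Then $f_V(T)$ is defined and computable for some optimal computer $V$.
\end{theorem}

We shall follow a monotone approximation $t_s$ of $T$, adding programs so as to hold $f_A(t_s)$ at a fixed level. The upper bound on $H(\rest{T}{n})$ will leave room for these programs in the Kraft inequality. The lower bound will prevent the simulation of $U$ from pushing the limit above that level. This use of the lower bound is in the spirit of \cite{CHKW01,KS01}, and the summability condition below is a variant of the $T$-convergence of \cite{T09c}.

\begin{lemma}\label{sequence}
Let $T\in\cR(Q)$ (respectively, $T\in\cL(Q)$). There are a computable, strictly decreasing (respectively, increasing) sequence $t_0,t_1,\dots$ of rationals in $(T/2,1)$ with limit $T$, a computable sequence $l_1,l_2,\dots$ of positive integers with $\sum_s2^{-l_s}<\infty$, and $c>0$ such that, for all large $s$,
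\begin{gather}
  \abs{t_s-t_{s-1}}\le c\,l_s^Q2^{-l_s/t_s},\label{step}\\
  l_s^Q2^{-l_s/T}+\sum_{i>s}\abs{p_i}^Q2^{-\abs{p_i}/T}\le c\abs{t_s-T}.\label{slow}
\end{gather}
\end{lemma}

\begin{proof}
Put $\mu(n)=T(n+Q\log n)$, and choose an integer $c_0$ with $H(\rest{T}{n})<\mu(n)+c_0$ for all $n\ge1$. Since $T$ is irrational, for each $s$ every rational $t$ close enough to $T$ satisfies
\begin{equation}\label{wait}
  H(\rest{t}{n})<t(n+Q\log n)+c_0\qquad(1\le n\le s).
\end{equation}
This condition is r.e.\ in $(t,s)$. Start with a computable sequence of rationals in $(T/2,1)$ which converges strictly monotonically to $T$ from the appropriate side. Pass to a computable subsequence $t_0,t_1,\dots$ such that $t=t_s$ satisfies \eqref{wait}. For $s\ge1$ put
\[
  n_s=\min\{s,\lceil-\log\abs{t_s-t_{s-1}}\rceil\},
\]
and compute an integer $l_s$ with $0\le l_s-t_s(n_s+Q\log n_s)\le2$. Then $l_s\ge Tn_s/2>0$, and
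\[
  \abs{t_s-t_{s-1}}\le2^{1-n_s},\qquad
  l_s^Q2^{-l_s/t_s}\ge(T/2)^Q2^{-4/T}2^{-n_s}.
\]
This proves \eqref{step}.

If $n_s=s$, then $2^{-l_s}\le2^{-Ts/2}$. If $n_s<s$, then $t_s$ differs from every earlier term by at least $2^{-n_s}$. The strings $\sigma_s=\rest{t_s}{n_s}$ for indices of the second kind are therefore distinct, and $2^{-l_s}\le2^{c_0-H(\sigma_s)}$ by \eqref{wait}. Hence $\sum_s2^{-l_s}<\infty$.

To prove \eqref{slow}, let $s$ be large, define $n$ by $2^{-n-1}<\abs{t_s-T}\le2^{-n}$, and put $m=\lceil\mu(n)\rceil$. Let $i\ge s$. Since $\abs{t_i-T}\le2^{-n}$, the pair $(i,m)$ and $O(1)$ further bits determine $n$ and $\rest{T}{n}$, by Lemma~\ref{scale} (ii). The lower bound on $H(\rest{T}{n})$ thus gives $m\le H(i,m)+O(1)$. If $H(i)\le m$, then a shortest program for $i$ followed by a shortest program for $m-H(i)$ describes $(i,m)$. In that case
\[
  m-H(i)\le2\log(m-H(i)+1)+O(1).
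\]
So in either case $H(i)\ge m-O(1)$, uniformly in $s$ and $i\ge s$. Now $H(s)\le l_s+O(1)$ by Theorem~\ref{KC} (i), and $H(i)\le\abs{p_i}+O(1)$ by Lemma~\ref{stage}. Hence both $l_s$ and $L_s$ are at least $\mu(n)-O(1)$. By Theorem~\ref{tail} and Lemma~\ref{scale} (i), the left-hand side of \eqref{slow} is $O(2^{-n})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{represent}]
Inclusions and differences of lists are taken with multiplicity. For a given $\varepsilon>0$, call a multiset $A\supset A_*$ \textit{admissible} if $\sum_{l\in A\setminus A_*}2^{-l}\le\varepsilon$. We can choose $\varepsilon$, a compact interval $I\subset(0,1)$ around $T$, and $K\ge1$ with the following properties. Every admissible $A$ is a list. For $x\in I$, the argument of $\Phi$ in $f_A(x)$ lies in the interior of a fixed box witnessing that $\Phi$ is effective. The derivative $f_A'(x)$ has the sign of $f_{A_*}'(T)$, and
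\begin{equation}\label{slope}
  K^{-1}\le\abs{f_A'(x)}\le K.
\end{equation}
Finally, for admissible $A\subset A'$ and $x\in I$,
\begin{equation}\label{gain}
  K^{-1}\sum_{l\in A'\setminus A}l^Q2^{-l/x}\le f_{A'}(x)-f_A(x)\le K\sum_{l\in A'\setminus A}l^Q2^{-l/x}.
\end{equation}
Indeed, each added entry satisfies $l\ge-\log\varepsilon$. For small $\varepsilon$ this gives $l^{Q+1}2^{-l/x}\le2^{-l}$ on $I$, so $W_A(Q',x)$ is within $\varepsilon$ of $W_{A_*}(Q',x)$ for $0\le Q'\le Q+1$. By \eqref{deriv} and continuity, this yields everything but \eqref{gain}. For $i<k$, the ratio $l^{Q_i}/l^Q$ is at most $(-\log\varepsilon)^{Q_i-Q}$, which tends to $0$ with $\varepsilon$. The mean value theorem then yields \eqref{gain}.

Take $t_s$, $l_s$, and $c$ from Lemma~\ref{sequence}. Choose $e\in\N$ with
\begin{equation}\label{pad}
  2^{-e}\le\varepsilon/2,\qquad K^2c(1+e)^Q2^{-e/T}\le1,
\end{equation}
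and put $M=\lceil K(K+1)c\,2^{2e/T}\rceil$. Then choose $s_0$ so that $M\sum_{s>s_0}2^{-l_s}\le\varepsilon/2$, and so that \eqref{step}, \eqref{slow}, and $t_s\in I$ hold for all $s\ge s_0$.

We enumerate a list in stages. Let $A_{s_0}$ consist of $A_*$ and the entries $\abs{p_i}+e$ for $i\le s_0$. The target level is the computable real number
\[
  \gamma=f_{A_{s_0}}(t_{s_0}).
\]
At stage $s>s_0$, first add the entry $\abs{p_s}+e$. Then, with $A$ the current list, approximate $f_A(t_s)$ and $\gamma$ until one of the inequalities
\[
  f_A(t_s)<\gamma,\qquad f_A(t_s)>\gamma-\abs{t_{s+1}-t_s}
\]
is verified. At least one of them is true. If the first is verified, add an entry $l_s+e$, called a \textit{filler}, and repeat the test. Otherwise end the stage, and call the current list $A_s$. Thus
\begin{equation}\label{level}
  f_{A_s}(t_s)>\gamma-\abs{t_{s+1}-t_s}
\end{equation}
at the end of each stage, and also for $s=s_0$.

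We show by induction that each stage adds at most $M$ fillers. As long as this bound is respected, the current list is admissible, by the choice of $e$ and $s_0$. By \eqref{level} and \eqref{slope},
\[
  f_{A_{s-1}}(t_s)>\gamma-(K+1)\abs{t_s-t_{s-1}}.
\]
By \eqref{gain}, adding $\abs{p_s}+e$ does not decrease the value at $t_s$. By \eqref{gain}, \eqref{step}, and $t_s>T/2$, each filler increases it by at least $K^{-1}c^{-1}2^{-2e/T}\abs{t_s-t_{s-1}}$. After $M$ fillers the value exceeds $\gamma$, so no further filler is added. This completes the induction.

The union $A_\infty$ of the $A_s$ is therefore admissible. By Theorem~\ref{KC} (ii), we can effectively assign to its entries distinct strings of those lengths which form a prefix-free set. Let $V$ map the string assigned to the entry $\abs{p_i}+e$ to $U(p_i)$, and the other assigned strings to the empty string. Then $V$ is an optimal computer with list $A_\infty$. It remains to show that $f_V(T)=\gamma$.

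By \eqref{slope} and \eqref{gain}, $f_{A_s'}(t_s)\to f_V(T)$ for any lists $A_s'$ with $A_{s-1}\subset A_s'\subset A_\infty$. So \eqref{level} gives $f_V(T)\ge\gamma$. If infinitely many fillers are added, we take the lists just before these additions and obtain $f_V(T)\le\gamma$.

Suppose that only finitely many fillers are added. Let $A$ be the list just before the last one is added, and let $s$ be that stage. If there is no filler, let $s=s_0$ and $A=A_{s_0}$. In both cases $f_A(t_s)\le\gamma$. Either $t_s>T$ and $f_A$ increases on $I$, or $t_s<T$ and $f_A$ decreases on $I$. Hence
\[
  f_A(T)\le\gamma-K^{-1}\abs{t_s-T}.
\]
The multiset $A_\infty\setminus A$ consists of the entries $\abs{p_i}+e$ for $i>s$ and at most one filler $l_s+e$. Since $(l+e)^Q\le(1+e)^Ql^Q$, it follows from \eqref{gain}, \eqref{slow}, and \eqref{pad} that
\[
  f_V(T)-f_A(T)\le K(1+e)^Q2^{-e/T}c\abs{t_s-T}\le K^{-1}\abs{t_s-T}.
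\]
Thus $f_V(T)\le\gamma$ in this case too.
\end{proof}

\begin{proof}[Proof of the ``if'' parts of Theorem~\ref{main}]
For $Z$, $-F$, $E$, $S$, and $W(Q,\cdot)$, apply Theorem~\ref{represent} with $A_*=\{2,3\}$. Its hypotheses hold by \eqref{deriv}, \eqref{five}, and \eqref{monotone}.

For $C$ we need a finite list with each sign of $C'(T)$. Let $A_*$ consist of one entry $l$ and $h$ entries $l+4$, where $l$ is so large that $2^{-l}+h2^{-l-4}<1$. With $y=h2^{-4/x}$,
\[
  C_{A_*}(x)=\frac{16\ln2}{x^2}\,\frac{y}{(1+y)^2},\qquad
  \frac{x^2C_{A_*}'(x)}{C_{A_*}(x)}=(4\ln2)\frac{1-y}{1+y}-2x.
\]
If $h=1$, then $y<1/16$, and the last expression exceeds $(60/17)\ln2-2>0$. If $h\ge2^{4/T}$, it is negative at $x=T$. Theorem~\ref{represent} applies with the first choice when $T\in\cR(2)$, and with the second when $T\in\cL(2)$.
\end{proof}

\begin{remark}\normalfont
The computer must be allowed to vary in the converse, even if arbitrary effective relations are admitted. Given $U$, define an optimal computer by $V(0p)=V(1pp)=U(p)$. Then $Z_V(x)=2^{-1/x}(Z(x)+Z(x/2))$. Choose $T$ with $Z_V(T)$ rational, so that $T\in\cR(0)$. At $(T_1,T_2)=(T/2,T)$, both $T_2-2T_1$ and $2^{-1/T_2}(Z(T_1)+Z(T_2))$ are computable. If $T$ satisfied the hypothesis of Corollary~\ref{any} for $U$, the function $R_j$ in its proof would give a third relation, involving neither $T_1$ nor $Z(T_1)$. The three gradients would be linearly independent, contrary to Theorem~\ref{trans} (i).\qed
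\end{remark}

\section{Concluding remarks}

We have characterized, without reference to a particular computer, the temperatures at which each thermodynamic quantity can be computable. The leading term of $H(\rest{T}{n})$ is the same for all the quantities, and the logarithmic term records the order of the quantity. The error term $O(1)$ cannot be replaced by a convergent one, since $H$ takes integer values while the increments of $Tn+QT\log n$ tend to $T\in(0,1)$.

Our converse concerns a single temperature. We have not characterized the tuples that satisfy the hypothesis of Theorem~\ref{general} for some optimal computer when $d\ge2$. Nor have we treated complex temperatures, where cancellation between terms invalidates the proof of the lower bound in Theorem~\ref{tail}.

\begin{thebibliography}{99}

\bibitem{BM88} E.~Bierstone and P.~D.~Milman, Semianalytic and subanalytic sets, \textit{Publ. Math. IH\'ES} 67 (1988), 5--42.

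\bibitem{CHS11} C.~S.~Calude, N.~J.~Hay, and F.~Stephan, Representation of left-computable $\varepsilon$-random reals, \textit{J. Comput. System Sci.} 77 (2011), 812--819.

\bibitem{CHKW01} C.~S.~Calude, P.~H.~Hertling, B.~Khoussainov, and Y.~Wang, Recursively enumerable reals and Chaitin $\Omega$ numbers, \textit{Theoret. Comput. Sci.} 255 (2001), 125--149.

\bibitem{CS06} C.~S.~Calude and M.~A.~Stay, Natural halting probabilities, partial randomness, and zeta functions, \textit{Inform. and Comput.} 204 (2006), 1718--1739.

\bibitem{C75} G.~J.~Chaitin, A theory of program size formally identical to information theory, \textit{J. Assoc. Comput. Mach.} 22 (1975), 329--340.

\bibitem{JKLS17} G.~Jones, J.~Kirby, O.~Le~Gal, and T.~Servi, On local definability of holomorphic functions, arXiv:1712.07064.

\bibitem{KS01} A.~Ku\v{c}era and T.~A.~Slaman, Randomness and recursive enumerability, \textit{SIAM J. Comput.} 31 (2001), 199--211.

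\bibitem{L65} S.~\L ojasiewicz, \textit{Ensembles semi-analytiques}, IH\'ES lecture notes, 1965.

\bibitem{T02} K.~Tadaki, A generalization of Chaitin's halting probability $\Omega$ and halting self-similar sets, \textit{Hokkaido Math. J.} 31 (2002), 219--253.

\bibitem{T08} K.~Tadaki, A statistical mechanical interpretation of algorithmic information theory, arXiv:0801.4194.

\bibitem{T09a} K.~Tadaki, Fixed point theorems on partial randomness, arXiv:0903.3433.

\bibitem{T09b} K.~Tadaki, A statistical mechanical interpretation of algorithmic information theory III: Composite systems and fixed points, arXiv:0904.0973.

\bibitem{T09c} K.~Tadaki, Partial randomness and dimension of recursively enumerable reals, arXiv:0906.2812.

\bibitem{T11} K.~Tadaki, A computational complexity-theoretic elaboration of weak truth-table reducibility, arXiv:1107.3746.

\bibitem{T13} K.~Tadaki, Phase transition and strong predictability, arXiv:1304.6858.

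\bibitem{T19} K.~Tadaki, \textit{A Statistical Mechanical Interpretation of Algorithmic Information Theory}, SpringerBriefs in Mathematical Physics 36, Springer, 2019.

\bibitem{VV04} N.~K.~Vereshchagin and P.~M.~B.~Vit\'anyi, Kolmogorov's structure functions and model selection, \textit{IEEE Trans. Inform. Theory} 50 (2004), 3265--3290.

\bibitem{W05} A.~J.~Wilkie, Liouville functions, in \textit{Logic Colloquium 2000}, Lecture Notes in Logic 19, 2005, 383--391.

\end{thebibliography}

\end{document}
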